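\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\I}{\mathbb I}
\newcommand{\CC}{\mathcal C}
\newcommand{\uuu}{\mathbf u}
\newcommand{\ttt}{\mathbf t}
\newcommand{\zzz}{\mathbf z}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[The worst-case error of partial vine copulas]{The worst-case error of partial vine copulas -- its value in dimension four and sharp asymptotics beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the largest possible uniform distance $\Delta_d$ between a $d$-dimensional copula and its partial D-vine copula. Mroz, Fuchs and Trutschnig showed that $\Delta_3\ge 3/16$ and that $\Delta_d\ge 1/8$ for every $d\ge3$. We prove that $\Delta_4=1/2$ and that, for $d\ge5$ and $k=\lceil d/2\rceil$,
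$$1-\frac1k-\frac{18}{k^2}\le\Delta_d\le 1-\frac1k-\frac1{160k^2}.$$
Hence $\Delta_d=1-2/d+O(d^{-2})$, and the error asymptotically exhausts the diameter of the space of copulas. The lower bound $1-6/d$ persists however the pair-copulas beyond the second tree are chosen. In dimension three we give an exact variational formula, show that the worst case is attained, and prove $\Delta_3\le 7/32$. The error is at most $3/16$ if the copulas in the first tree are stochastically monotone.
\end{abstract}

\maketitle
\vspace*{-0.6cm}
\section*{Keywords}
Pair copula, simplifying assumption, partial vine copula, uniform metric, extremal problem

\section{Introduction}

Vine copulas assemble a multivariate dependence structure from bivariate conditional copulas arranged in a sequence of trees. In applications these building blocks are nearly always taken to be independent of the conditioning values. This is the \emph{simplifying assumption}, and Nagler and Czado \cite{NC} asked how large an error it can cause. Since vines are usually fitted tree by tree, the natural object to compare with a copula $C$ is its \emph{partial vine copula}, see Spanhel and Kurz \cite{SK}.

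The closest earlier work is that of Mroz, Fuchs and Trutschnig \cite{MFT}. Writing $\psi(C)$ for the partial D-vine copula as defined there, set
$$\Delta_d:=\sup_{C}\, d_\infty(C,\psi(C)).$$
Theorems 5.6 and 7.6 of \cite{MFT} state that $\Delta_3\ge3/16$ and that $\Delta_d\ge1/8$ for all $d\ge 3$. The survey \cite[Section 3.4]{Nagler} discusses the significance of these bounds. We know of no improvement of them, and of no upper bound other than the diameter $1-1/d$ of the space of all copulas. A related problem was recently solved in \cite{KST}: a copula whose $(d-1)$-dimensional marginals are all independence copulas has distance at most $2^{-d}$ from independence, and this is sharp.

Without such restrictions the error grows with the dimension. Our main result (Theorem \ref{thm:main}) says that $\Delta_4=1/2$, that $\Delta_d\ge 1-1/\lceil d/3\rceil$, and that
$$\Delta_d=1-\frac1{\lceil d/2\rceil}-\Theta(d^{-2}).$$
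In high dimension, a lower orthant of probability zero may therefore receive probability close to one from the partial vine copula. The construction in \cite{SK} differs from that in \cite{MFT} from the third tree on. For it we obtain a worst-case error between $1-6/d$ and $1-2/(d+1)$ (Corollary \ref{cor:robust}).

Dimension three behaves differently. We show that $2\Delta_3$ is the maximal mean distance of two independent, identically distributed points with respect to an explicit pseudometric on the unit square, and we deduce that $\Delta_3\le7/32$. The worst case thus lies between $28\%$ and $33\%$ of the diameter. We also prove the upper bound $3/16$ in two situations, one of which covers the example of \cite{MFT}. We conjecture that $\Delta_3=3/16$, but we do not prove this.

Section \ref{sec:prelim} fixes notation and recalls the definition of $\psi$. Section \ref{sec:three} treats dimension three. Section \ref{sec:arb} contains the upper bounds and the extremal examples in arbitrary dimension. One longer proof is deferred to the appendix.

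\section{Notation and preliminaries}\label{sec:prelim}

Let $\I=[0,1]$ and let $\CC^d$ be the set of $d$-dimensional copulas, with the metric $d_\infty(C,D)=\max_{\uuu\in\I^d}|C(\uuu)-D(\uuu)|$. We write $\mu_C$ for the probability measure of $C$, $C_L$ for its marginal on the coordinates in $L$, and $U_1,\dots,U_d$ for the coordinate variables. The symbols $M$, $W$ and $\Pi$ have their usual meaning \cite{Nelsen}.

For $j\ge i+2$ and $L=\{i+1,\dots,j-1\}$ let $F_{i|L}(\cdot|\ttt)$ and $F_{j|L}(\cdot|\ttt)$ be the conditional distribution functions of $U_i$ and $U_j$ given $\mathbf U_L=\ttt$. Let $\CC^d_c$ be the class of copulas for which all these functions are continuous for $\mu_{C_L}$-almost all $\ttt$. It contains all absolutely continuous copulas. For $C\in\CC_c^d$ the conditional copula $C^{\ttt}_{ij;L}$ of $(U_i,U_j)$ is unique for $\mu_{C_L}$-almost all $\ttt$.

Following \cite[Section 7.2]{MFT}, the \emph{partial vine copula} $\psi(C)$ is built recursively. In the first tree, $\psi(C)_{i,i+1}=C_{i,i+1}$. In tree number $j-i\ge2$ the marginals of $\psi(C)$ on $\{i\}\cup L$ and $L\cup\{j\}$ are already known. Their conditional distribution functions given $\mathbf U_L$ are joined by the pair-copula
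\begin{equation}\label{eq:pvc}
A_{ij}:=\int C^{\ttt}_{ij;L}\dd\mu_{\psi(C)_L}(\ttt),
\end{equation}
and this defines the marginal on $\{i,\dots,j\}$. The supremum defining $\Delta_d$ is taken over $\CC^d_c$.

\begin{remark}
If $|L|\ge3$, the measure in \eqref{eq:pvc} may charge $\mu_{C_L}$-null sets. For $d\ge5$ the copula $\psi(C)$ may then depend on the versions of the conditional copulas. All our bounds hold for every choice of versions.
\end{remark}

We use one classical result, a special case of \cite[Theorem 3.2.3]{Nelsen}: for every $\zzz=(a,b)\in\I^2$ the function
\begin{equation}\label{eq:L}
L_\zzz(a',b'):=\max\big\{W(a',b'),\;M(a,b)-(a-a')^+-(b-b')^+\big\}
\end{equation}
is a copula with $L_\zzz(\zzz)=M(\zzz)$.

Our examples are described by means of the distributional transform. Let $\mathbf S$ be an integer random vector with finitely many values, ordered lexicographically. Divide $\I$ into consecutive intervals, called \emph{cells}, whose lengths are the probabilities of these values. Then $\langle\mathbf S\rangle$ denotes a point chosen uniformly in the cell of $\mathbf S$, with a new independent randomization each time. The variable $\langle\mathbf S\rangle$ is uniform on $\I$, and a vector of such variables has an absolutely continuous copula.

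\section{The worst case in dimension three}\label{sec:three}

Here we condition on the second coordinate. Up to relabelling this is the setting of \cite[Section 5]{MFT}.

\subsection{A variational formula}

For $\zzz,\zzz'\in\I^2$ define
$$\varrho(\zzz,\zzz'):=\max_{A,B\in\CC^2}\big[(A-B)(\zzz)-(A-B)(\zzz')\big].$$
We use centred coordinates $\zzz=(a,b)=(\frac12+x,\frac12+y)$, and likewise for $\zzz'$. Put $h(\zzz):=M(\zzz)-W(\zzz)=\frac12-\max\{|x|,|y|\}$.

\begin{lemma}\label{lem:rho}
The maximum is attained for $A=L_\zzz$ and $B=L_{\zzz'}$. Its value is the least of the four numbers
\begin{equation}\label{eq:rho}
\begin{gathered}
|x-x'|+|y-y'|,\qquad h(\zzz)+h(\zzz'),\\
\tfrac12+|x-x'|-\max\{|x|,|x'|\},\qquad \tfrac12+|y-y'|-\max\{|y|,|y'|\}.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The Fr\'echet--Hoeffding bounds, monotonicity and Lipschitz continuity give
$$A(\zzz)-A(\zzz')\le\min\{M(\zzz)-W(\zzz'),\,(a-a')^++(b-b')^+\}$$
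for every $A\in\CC^2$. By \eqref{eq:L} equality holds for $A=L_\zzz$. This proves the first assertion.

The map $A\mapsto a-A(a,1-b)$ is an involution of $\CC^2$. Hence $\varrho$ is invariant under the reflection $y\mapsto-y$, and similarly under $x\mapsto-x$. So are the numbers \eqref{eq:rho}, and we may assume that $a\le a'$ and $b\le b'$. With $\ell=a'-a+b'-b$ we then have
$$\varrho(\zzz,\zzz')=\min\{M(\zzz)-W(\zzz'),0\}+\min\{M(\zzz')-W(\zzz),\ell\}.$$
This is the least of $\ell$, $h(\zzz)+h(\zzz')$ and
\begin{align*}
M(\zzz')-W(\zzz)&=\min\{a',\,b',\,1-b+(a'-a),\,1-a+(b'-b)\},\\
\ell+M(\zzz)-W(\zzz')&=\min\{a'+(b'-b),\,b'+(a'-a),\,1-b,\,1-a\}.
\end{align*}
The smaller of the last two is $\min\{a',1-a,b',1-b\}$. Finally, $\min\{a',1-a\}$ and $\min\{b',1-b\}$ are the third and fourth numbers in \eqref{eq:rho}.
\end{proof}

For a probability measure $\nu$ on $\I^2$ let
$$\mathcal E(\nu):=\frac12\iint\varrho\dd\nu\dd\nu .$$
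Given $C\in\CC^3_c$ and $\uuu\in\I^3$, set $\zzz_t=(F_{1|2}(u_1|t),F_{3|2}(u_3|t))$ for $t\le u_2$. For $t>u_2$ let $\zzz_t$ be any fixed corner of $\I^2$. We call the distribution of $\zzz_t$, for $t$ uniform on $\I$, a \emph{profile} of $C$ at $\uuu$.

\begin{theorem}\label{thm:var}
If $\nu$ is a profile of $C\in\CC^3_c$ at $\uuu$, then $|C(\uuu)-\psi(C)(\uuu)|\le\mathcal E(\nu)$. Moreover
$$\Delta_3=\max_\nu\mathcal E(\nu),$$
where $\nu$ ranges over all probability measures on $\I^2$, and the supremum $\Delta_3$ is attained.
\end{theorem}

\begin{proof}
Write $C^t=C^t_{13;2}$. All copulas agree at the corners, so
\begin{align}
C(\uuu)-\psi(C)(\uuu)&=\iint_{\I^2}(C^t-C^s)(\zzz_t)\dd s\dd t\notag\\
&=\frac12\iint_{\I^2}\big[(C^t-C^s)(\zzz_t)-(C^t-C^s)(\zzz_s)\big]\dd s\dd t.\label{eq:sym}
\end{align}
This gives the inequality.

Since $\varrho$ is continuous, $\mathcal E$ has a maximizer $\nu$. Represent it as the distribution of a Borel map $t\mapsto\zzz_t=(a_t,b_t)$ on $\I$. Its mean $(\bar a,\bar b)$ lies in $(0,1)^2$, since otherwise $h=0$ almost surely and $\mathcal E(\nu)=0$. Let $F_t$ be the piecewise linear function through $(0,0)$, $(\bar a,a_t)$, $(1,1)$, and define $G_t$ in the same way from $(\bar b,b_t)$. Then $\int F_t(u)\dd t=\int G_t(u)\dd t=u$. Therefore
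$$C(\uuu):=\int_0^{u_2}L_{\zzz_t}\big(F_t(u_1),G_t(u_3)\big)\dd t$$
belongs to $\CC^3_c$. By \eqref{eq:sym} and Lemma \ref{lem:rho}, $C-\psi(C)$ equals $\mathcal E(\nu)$ at $(\bar a,1,\bar b)$.
\end{proof}

\begin{example}\label{ex:four}
Let $\nu$ be uniform on the four points with centred coordinates $(\pm\frac14,0)$ and $(0,\pm\frac14)$. Any two of them have $\varrho$-distance $\frac12$, so $\mathcal E(\nu)=\frac3{16}$. This is the profile of the copula in \cite[Example 5.5]{MFT} at the point considered there.
\end{example}

\subsection{Upper bounds}

The next lemma is proved in the appendix.

\begin{lemma}\label{lem:energy}
Every probability measure $\nu$ on $\I^2$ satisfies $\mathcal E(\nu)\le\frac7{32}$. If $\nu$ has a copula that puts no mass on $[\frac14,\frac34]^2$, then $\mathcal E(\nu)\le\frac3{16}$.
\end{lemma}

The measure in Example \ref{ex:four} satisfies the extra condition, so the second bound is sharp. Together with Theorem \ref{thm:var}, the first bound gives the following result.

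\begin{theorem}\label{thm:three}
We have $\frac3{16}\le\Delta_3\le\frac7{32}$.
\end{theorem}

The bound $\frac3{16}$ also holds when the two copulas in the first tree are stochastically increasing or decreasing in the conditioning variable.

\begin{theorem}\label{thm:mono}
Let $C\in\CC^3_c$. If $t\mapsto F_{1|2}(u|t)$ and $t\mapsto F_{3|2}(u|t)$ are monotone for every $u\in\I$, then $d_\infty(C,\psi(C))\le\frac3{16}$.
\end{theorem}

\begin{proof}
Fix $\uuu$ and choose the corner in the profile $\nu$ so that both coordinates of $\zzz_t=(a_t,b_t)$ are monotone on $\I$. By the reflection invariance of $\varrho$ we may assume that both are non-decreasing. Put $g_t=(a_t+b_t)/2$. For $s<t$ Lemma \ref{lem:rho} gives
$$\varrho(\zzz_s,\zzz_t)\le\min\{2(g_t-g_s),\,1-g_s,\,g_t,\,1-g_t+g_s\}.$$
Let $\alpha=\one\{s<\frac32t-\frac34\}$ and $\beta=\one\{t>\frac32s+\frac14\}$. Checking the four values of $(\alpha,\beta)$ shows that
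$$\varrho(\zzz_s,\zzz_t)\le\alpha+(2-2\alpha-\beta)g_t-(2-\alpha-2\beta)g_s .$$
Integration over $\{s<t\}$ yields $\mathcal E(\nu)\le\frac3{16}+\int_\I\varphi(t)g_t\dd t$, where
$$\varphi(t)=t-\tfrac12-\tfrac23\big(t-\tfrac14\big)^++\tfrac23\big(\tfrac34-t\big)^+.$$
We have $\varphi(1-t)=-\varphi(t)$, and $\varphi(t)=-\frac13\min\{t-\frac12,1-t\}\le0$ on $[\frac12,1]$. As $g$ is non-decreasing, the integral is non-positive.
\end{proof}

For higher dimensions we need an estimate for events of small probability.

\begin{lemma}\label{lem:small}
Let $C\in\CC^3_c$, $u_1,u_3\in\I$ and $e\in\{1-u_1,1-u_3\}$. Then the probabilities of $\{U_1>u_1,U_3>u_3\}$ under $C$ and $\psi(C)$ differ by at most $e-e^2/4$.
\end{lemma}

\begin{proof}
The difference equals $(C-\psi(C))(u_1,1,u_3)$. Let $\nu$ be the profile at this point. Since $h(a,b)\le\min\{1-a,1-b\}$, we have $\eta:=\int h\dd\nu\le e$. The diagonals partition $\I^2$ into four triangles. Let $\eta_1,\dots,\eta_4$ be the $\nu$-integrals of $h$ over them. If $\zzz,\zzz'$ lie in the same triangle, the third or fourth number in \eqref{eq:rho} equals $\max\{h(\zzz),h(\zzz')\}$. Because $h\le\frac12$, this is at most $h(\zzz)+h(\zzz')-2h(\zzz)h(\zzz')$. Using $\varrho\le h(\zzz)+h(\zzz')$ for all other pairs, we get
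$$\mathcal E(\nu)\le\eta-\sum_{i=1}^4\eta_i^2\le\eta-\frac{\eta^2}4\le e-\frac{e^2}4.$$
Now apply Theorem \ref{thm:var}.
\end{proof}

\section{The worst case in arbitrary dimension}\label{sec:arb}

Throughout this section $d\ge4$ and $k=\lceil d/2\rceil$. We call $D\in\CC^d$ a \emph{completion of the first two trees} of $C$ if $D_{i,i+1,i+2}=\psi(C)_{i,i+1,i+2}$ for all $i$. Examples are $\psi(C)$ itself, its truncation after the second tree, and the partial vine copula of \cite{SK}.

\subsection{Upper bounds}

\begin{theorem}\label{thm:upper}
Let $D$ be a completion of the first two trees of $C\in\CC^d_c$. Then $d_\infty(C,D)\le1-\frac1k$. If $d\ge5$, then
$$d_\infty(C,D)\le1-\frac1k-\frac1{160k^2}.$$
\end{theorem}

\begin{proof}
Fix $\uuu\in\I^d$. Put $E_i=\{U_i>u_i\}$, with $E_{d+1}=\emptyset$ if $d$ is odd. Let $G_j=E_{2j-1}\cup E_{2j}$ for $j=1,\dots,k$ and $E=\bigcup_jG_j$. Denote $\mu_C$ and $\mu_D$ by $P$ and $Q$, in such an order that $P(E)\ge Q(E)=:q$. Then $|C(\uuu)-D(\uuu)|=P(E)-q$. The two measures have the same consecutive bivariate marginals, so $q_j:=P(G_j)=Q(G_j)\le q$. Hence
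$$P(E)-q\le\min\{1,kq\}-q\le1-\tfrac1k.$$

Now let $k\ge3$. We claim that
\begin{equation}\label{eq:window}
\varepsilon:=3q-P(G_1\cup G_2\cup G_3)\ge q^2/32 .
\end{equation}
Suppose first that $e:=P(E_3)\ge q_2/2$, and put $\tau=P(E_3\cap G_1)$. Then $\varepsilon\ge(q-q_1)+(q-q_2)+\tau$. Moreover
$$Q(E_3\setminus E_1)\le Q(E_2\cap E_3)+Q(E\setminus G_1)\le\tau+q-q_1 .$$
With Lemma \ref{lem:small} this gives
$$e-2\tau-(q-q_1)\le Q(E_1\cap E_3)-P(E_1\cap E_3)\le e-e^2/4 .$$
Thus $\tau+q-q_1\ge e^2/8\ge q_2^2/32$, and so $\varepsilon\ge q-q_2+q_2^2/32\ge q^2/32$. If $P(E_3)<q_2/2$, then $P(E_4)\ge q_2/2$, and the same argument applies with $E_4,E_5,E_6,G_3$ in place of $E_3,E_2,E_1,G_1$. (If $E_6=\emptyset$, the inequality taken from Lemma \ref{lem:small} is trivial.) This proves \eqref{eq:window}.

The same estimate holds for any three consecutive sets $G_j$. There are $\lfloor k/3\rfloor\ge k/5$ disjoint triples of consecutive indices, so $P(E)\le k(q-q^2/160)$. Let $q_0=\frac1k+\frac1{160k^2}$. If $q\ge q_0$, then $P(E)-q\le1-q_0$. If $q<q_0$, we use that $s\mapsto k(s-s^2/160)-s$ increases on $\I$ and obtain
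$$P(E)-q\le k(q_0-q_0^2/160)-q_0\le1-q_0.$$
This is the second assertion.
\end{proof}

\subsection{Two constructions}

It is known that a partial vine copula can show spurious dependence from the third tree on, see \cite{SK} and \cite[Section 3.3]{Nagler}. Our first example makes this effect extreme. It uses the classical construction of pairwise independent variables by modular sums, which also underlies the copula $C^{\rm Cube}$ of \cite{MFT} and examples in \cite{KST}. In both examples, coordinates that are not mentioned are uniform and independent of everything else.

\begin{example}\label{ex:sum}
Let $n=\lceil d/3\rceil$, so that $3n-2\le d$. Let $T,S,R_1,\dots,R_{n-1}$ be independent and uniform on $\{0,\dots,n-1\}$. With addition modulo $n$, let $C$ be the copula of
$$U_{3i-2}=\langle T+i,\,S\rangle\quad(i\le n),\qquad U_{3i-1}=\langle R_i\rangle,\quad U_{3i}=\langle R_i+T\rangle\quad(i<n).$$
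Fix $i<n$. The triples $(U_{3i-2},U_{3i-1},U_{3i})$ and $(U_{3i-1},U_{3i},U_{3i+1})$ are pairwise independent. For such a triple the conditional marginals are uniform, so \eqref{eq:pvc} is the copula of its two outer variables, namely $\Pi$. Hence both triples have copula $\Pi$ under $\psi(C)$.

Under $C$ the pair $(U_{3i-1},U_{3i})$ determines $T$ and is independent of $S$. The conditional copula of $(U_{3i-2},U_{3i+1})$ given this pair is therefore the uniform distribution on the $n$ diagonal squares of side $1/n$. By the previous paragraph, this is also the unconditional distribution of $(U_{3i-2},U_{3i+1})$ under $\psi(C)$.

Consider the $n$ events $\{U_{3i-2}>1-\frac1n\}$. Under $C$ exactly one of them occurs, whereas under $\psi(C)$ they coincide almost surely. Let $u_{3i-2}=1-\frac1n$ for $i\le n$, and let all other coordinates of $\uuu$ be $1$. Then $C(\uuu)=0$ and $\psi(C)(\uuu)=1-\frac1n$.
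\end{example}

To match Theorem \ref{thm:upper} we must use every second coordinate rather than every third. Lemma \ref{lem:small} then forces a loss of order $k^{-2}$ at each of the $k-1$ steps. In the next example the fourth tree keeps these losses from adding up.

\begin{example}\label{ex:main}
Let $k\ge3$ and $p=1/k$. Take independent variables $T,\beta,\beta',\gamma_0,\gamma_1$. Here $T$ is uniform on $\mathbb Z/k\mathbb Z$, the variables $\beta,\beta'$ are uniform on $\{0,1\}$, and $\gamma_0,\gamma_1$ are Bernoulli variables with mean
$$g=\frac{2(k-3)}{k(k-4)}\quad\text{if }k\ge6,\qquad g=\frac12\quad\text{otherwise}.$$
Let $C$ be the copula whose first $2k-1$ coordinates are $X_1,Y_1,X_2,\dots,Y_{k-1},X_k$, where
\begin{align*}
X_i&=\big\langle\one\{T=i\},\ \beta,\ \one\{T\notin\{i-1,i+1\}\},\ \gamma_{i\bmod2}\big\rangle,\\
Y_i&=\big\langle\one\{T\in\{i,i+1\}\},\ \beta'\big\rangle.
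\end{align*}
We regard $X_i,Y_i$ as coordinates of $\I^d$ and define three events, each depending on one coordinate. The event $E_i=\{X_i>1-p\}$ corresponds to $T=i$. The event $N_i$ says that $X_i$ lies in a cell corresponding to $T=i\pm1$. The event $F_i=\{Y_i>1-2p\}$ corresponds to $T\in\{i,i+1\}$.

Let $\uuu$ have the entry $1-p$ at the coordinates $X_i$ and the entry $1$ elsewhere. Under $C$ one of the $E_i$ occurs almost surely, so $C(\uuu)=0$.
\end{example}

\begin{lemma}\label{lem:main}
Let $C$ and $\uuu$ be as in Example \ref{ex:main}.
\begin{enumerate}
\item Every completion $D$ of the first two trees satisfies $D(\uuu)\ge(1-p)(1-2p)$.
\item If $k\ge6$, then $\psi(C)(\uuu)\ge1-p-18p^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P=\mu_C$ and $Q=\mu_D$. We go through the trees in turn.

\emph{First tree.} The consecutive bivariate marginals of $P$ and $Q$ agree. Under both measures we therefore have, up to null sets, $E_i\cup E_{i+1}\subseteq F_i$ and $F_i\setminus E_i\subseteq N_i$, and $F_i\setminus E_i$ has probability $p$.

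\emph{Second tree.} Say that the two neighbours of a coordinate \emph{disagree} if they lie on different sides of their conditional medians given that coordinate. We determine when this happens under $P$.

Condition on $Y_i$. Outside $F_i$, each of $X_i,X_{i+1}$ is above its conditional median exactly when $\beta=1$. On $F_i$, they are above their conditional medians exactly on $E_i$ and $E_{i+1}$, respectively. So $X_i$ and $X_{i+1}$ disagree exactly on $F_i$.

Condition on $X_i$, where $1<i<k$. Outside $N_i$, each of $Y_{i-1},Y_i$ is above its conditional median exactly when $\beta'=1$. On $N_i$, they are above their conditional medians exactly on $F_{i-1}$ and $F_i$, respectively. So $Y_{i-1}$ and $Y_i$ disagree exactly on $N_i$.

In both cases disagreement is determined by the conditioning variable and has probability $2p$. Each of these pair-copulas therefore has the form $(1-2p)A'+2pA''$, where the copula $A'$ is concentrated on $[0,\frac12]^2\cup[\frac12,1]^2$ and the copula $A''$ on the other two squares. Under $Q$, disagreement consequently has conditional probability $2p$ given the middle coordinate and either one of its neighbours. In particular,
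\begin{align}
Q(E_{i+1}\mid X_i,Y_i)&=2p&&\text{on }F_i\setminus E_i,\label{eq:a}\\
Q(E_{i-1}\mid Y_{i-1},X_i)&=2p&&\text{on }F_{i-1}\setminus E_i,\label{eq:b}\\
Q(F_{i-1}^c\mid X_i,Y_i)&=2p&&\text{on }F_i\setminus E_i.\label{eq:c}
\end{align}
By \eqref{eq:a} we have $Q(E_{i+1}\setminus E_i)=2p^2$. Hence $Q(\bigcup_iE_i)\le p+2(k-1)p^2$, which is assertion (1). From now on let $D=\psi(C)$, $k\ge6$ and $1<i<k$, and put $\mathbf W=(Y_{i-1},X_i,Y_i)$.

\emph{Third tree.} Under $P$ the pair $(Y_{i-1},X_i)$ determines the cell of $Y_i$. Indeed, $Y_{i-1}$ reveals $\beta'$, and $F_i=E_i\cup(N_i\setminus F_{i-1})$. Given this pair, $Y_i$ is thus independent of $X_{i-1}$. In the same way $(X_i,Y_i)$ determines the cell of $Y_{i-1}$, which is then conditionally independent of $X_{i+1}$. The averaging measures in \eqref{eq:pvc} are here marginals of $P$, so both pair-copulas equal $\Pi$. It follows that \eqref{eq:a} and \eqref{eq:b} remain true when we condition on $\mathbf W$.

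\emph{Fourth tree.} For $B\in\CC^2$ let $\delta(B)=\mu_B([0,1-2p]\times(1-2p,1])$, and note that $\delta(B)\le2p$. Let $A$ be the pair-copula of $(X_{i-1},X_{i+1})$ given $\mathbf W$. We show that $\delta(A)\le12p^2$.

Let $R$ be the event that none of $E_i,N_i,F_{i-1},F_i$ occurs and that $Y_{i-1},Y_i$ do not disagree. By the first two steps,
$$Q(R)=(1-3p)(1-2p)\in[1-5p,\,1-4p],$$
where the upper bound uses $k\ge6$. The distribution of $\mathbf W$ is absolutely continuous under $Q$, and under $P$ it has a positive density on $R$. So the choice of versions plays no role on $R$.

Condition under $P$ on a value of $\mathbf W$ in $R$. Then $\beta$ is known, and $T$ is uniform on the $k-3$ residues other than $i-1,i,i+1$. The variable $\gamma:=\gamma_{(i+1)\bmod2}$ does not enter $\mathbf W$, so it is still independent of $T$ with mean $g$. The highest cell that $X_{i\pm1}$ can occupy corresponds to $\{T\ne i\pm2,\ \gamma=1\}$. Its conditional probability is $g(k-4)/(k-3)=2p$. The conditional copula $B$ of $(X_{i-1},X_{i+1})$ therefore satisfies
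$$\delta(B)=P(T=i-2,\ \gamma=1\mid\mathbf W)=\frac g{k-3}=\frac{2p^2}{1-4p}.$$
Averaging as in \eqref{eq:pvc} gives $\delta(A)\le2p^2+5p\cdot2p=12p^2$.

\emph{Conclusion.} Up to a $Q$-null set, $E_{i+1}\setminus(E_i\cup E_{i-1})$ is contained in $F_i\setminus E_i$. We split this set according to $F_{i-1}$. By \eqref{eq:c}, the part outside $F_{i-1}$ has probability $2p^2$, and there $Q(E_{i+1}\mid\mathbf W)=2p$. The part inside $F_{i-1}$ has probability at most $p$. There both $E_{i-1}$ and $E_{i+1}$ have conditional probability $2p$, so $Q(E_{i+1}\setminus E_{i-1}\mid\mathbf W)=\delta(A)$. Altogether
$$Q\big(E_{i+1}\setminus(E_i\cup E_{i-1})\big)\le4p^3+12p^3 .$$
Summing over $i$ and adding $Q(E_1\cup E_2)=p+2p^2$, we obtain $Q(\bigcup_iE_i)\le p+18p^2$. This is assertion (2).
\end{proof}

\subsection{The main result}

\begin{theorem}\label{thm:main}
We have $\Delta_4=\frac12$, and this value is attained. For $d\ge5$ and $k=\lceil d/2\rceil$,
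$$\max\Big\{1-\frac1{\lceil d/3\rceil},\ 1-\frac1k-\frac{18}{k^2}\Big\}\le\Delta_d\le1-\frac1k-\frac1{160k^2}.$$
In particular $\Delta_d=1-2/d+O(d^{-2})$. The lower bounds are witnessed by absolutely continuous copulas.
\end{theorem}

\begin{proof}
The upper bounds are those of Theorem \ref{thm:upper}. Example \ref{ex:sum} gives $\Delta_d\ge1-1/\lceil d/3\rceil\ge\frac12$ for all $d\ge4$. For $k\le5$ this exceeds the second lower bound. For $k\ge6$ the second lower bound is Lemma \ref{lem:main}(2).
\end{proof}

Theorem \ref{thm:upper} and Lemma \ref{lem:main}(1) involve only the first two trees. They show that no choice of the later pair-copulas can repair the error.

\begin{corollary}\label{cor:robust}
For every $d\ge5$ there is an absolutely continuous copula $C$ such that every completion $D$ of its first two trees satisfies
$$d_\infty(C,D)\ge\Big(1-\frac1k\Big)\Big(1-\frac2k\Big)>1-\frac6d.$$
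Every rule that assigns such a completion to each copula, in particular that of \cite{SK}, has a worst-case error between $1-\frac6d$ and $1-\frac2{d+1}$.
\end{corollary}

\begin{remark}
The bound $1-\frac6d$ also holds within the copulas with strictly positive density. To see this, replace $C$ by $(1-\eta)C+\eta\Pi$ and let $\eta\to0$. The conditional distributions in each consecutive triple converge weakly. By \cite[Theorem 6.3]{MFT}, such convergence in $\CC^3_c$ carries over to the partial vine copulas. Hence the probabilities $Q(E_{i+1}\setminus E_i)$ tend to $2p^2$, and the strict inequality holds for small $\eta$. We do not determine the sharp coefficient of $1/d$ for the construction in \cite{SK}.
\end{remark}

\appendix
\section{Proof of Lemma \ref{lem:energy}}

Let $B$ be a copula of $\nu$ and $m=\mu_B$. We work on $(\I^2,m)$, with points $\omega=(u,v)$. The centred coordinates under $\nu$ are represented by their quantile functions $x=x(u)$ and $y=y(v)$, which are non-decreasing with values in $[-\frac12,\frac12]$. For each pair of points we will select one of the four bounds \eqref{eq:rho} according to the ranks $u,v$.

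\medskip
\emph{Step 1: a graph on $\I$.} For $u<u'$ write $u\sim u'$ and $u'\sim u$ if
$$u'>\min\big\{2u+\tfrac14,\ \tfrac u2+\tfrac58\big\}.$$
This relation is invariant under $u\mapsto1-u$. Let $J=[\frac14,\frac34]$. The neighbours of a point $u<\frac14$ form the interval $(2u+\frac14,1]$. The neighbours of $u\in J$ form the set $[0,\frac u2-\frac18)\cup(\frac u2+\frac58,1]$, which has length $\frac14$ and is disjoint from $J$. Consequently $\{u\sim u'\}$ has area $\frac38$, and
$$r(u):=\int_\I\operatorname{sgn}(u-u')\,\one\{u\not\sim u'\}\dd u'=\max\big\{-\tfrac14,\min\{u-\tfrac12,\tfrac14\}\big\}.$$
Since $x$ is non-decreasing,
\begin{equation}\label{eq:gini}
\frac12\iint|x(u)-x(u')|\,\one\{u\not\sim u'\}\dd u\dd u'=\int r(u)x(u)\dd u,
\end{equation}
and the same holds for $y$.

\medskip
\emph{Step 2: sharing the edges.} Partition $\I^2$ into
$$Z=J\times J,\quad H=J^c\times J,\quad V=J\times J^c,\quad K=J^c\times J^c.$$
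The marginals of $m$ are uniform, so $m(Z)=m(K)$. Call $\{\omega,\omega'\}$ a \emph{horizontal edge} if $u\sim u'$. Such an edge has an endpoint in $H\cup K$. We divide one unit between its endpoints as follows.
\begin{itemize}
\item An endpoint in $V$ receives the whole unit.
\item On an edge between $K$ and $H$, the endpoint in $K$ receives the whole unit.
\item An edge between $K$ and $K\cup Z$ is shared equally.
\item On an edge within $H\cup Z$, the endpoint with larger $|y|$ receives the whole unit. Ties are shared equally.
\end{itemize}
Let $w_1$ and $w_1'$ be the shares of $\omega$ and $\omega'$, both zero if $u\not\sim u'$. Define the shares $w_2,w_2'$ of \emph{vertical edges} ($v\sim v'$) in the same way, interchanging $H$ with $V$ and $x$ with $y$.

A pair that is an edge of both kinds either joins $H$ to $V$ or has an endpoint in $K$. In each of these cases the rules give $w_1+w_2=w_1'+w_2'=1$. Therefore
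\begin{align*}
\varrho\le{}&|x-x'|\,\one\{u\not\sim u'\}+|y-y'|\,\one\{v\not\sim v'\}+\tfrac12\one\{u\sim u'\}+\tfrac12\one\{v\sim v'\}\\
&-w_1|y|-w_1'|y'|-w_2|x|-w_2'|x'|.
\end{align*}
Indeed, use the first number in \eqref{eq:rho} if the pair is no edge, and the second if it is an edge of both kinds. Use the third if it is only a vertical edge, and the fourth if it is only a horizontal edge.

Put $o_j(\omega)=\int w_j\dd m(\omega')$. Integrating and using \eqref{eq:gini}, we get
\begin{equation}\label{eq:lin}
\mathcal E(\nu)\le\frac3{16}+\int\big(|r(v)|-o_1\big)|y|\dd m+\int\big(|r(u)|-o_2\big)|x|\dd m.
\end{equation}
The first integral equals $\int_0^{1/2}\Phi(\{|y|>t\})\dd t$, where
$$\Phi(S):=\int_S\big(|r(v)|-o_1\big)\dd m,$$
and the second integral is of the same form. By symmetry it suffices to prove, for $S=\{|y|>t\}$, that $\Phi(S)\le\frac1{32}$, and that $\Phi(S)\le0$ if $m(Z)=0$.

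The integrand of $\Phi$ vanishes on $V$. Also $\Phi(\I^2)=\frac3{16}-\frac3{16}=0$. The complement of $S$ has the form $G=\I\times I$, where $I$ is a possibly empty interval.

\medskip
\emph{Step 3: the case $I\subseteq J$ or $m(Z)=0$.} Here $m(G\cap K)=0$. Let $a=m(G\cap H)$ and $c=m(G\cap Z)$. Points of $G\cap(H\cup Z)$ receive nothing from edges leading to $S\cap(H\cup Z)$. They receive shares from three kinds of horizontal edges only.

The edges within $G\cap H$ join its left part to its right part, so they have mass at most $a^2/4$. The edges between $G\cap Z$ and $G\cap H$ have some mass $e\le ac$. The edges between $G\cap Z$ and $K$ have some mass $e'$, of which $G\cap Z$ receives half. Every point of $Z$ has degree $\frac14$, so $e+e'\le c/4$. Thus
$$\int_{G\setminus V}o_1\dd m\le\frac{a^2}4+e+\frac{e'}2\le\frac{a^2}4+\frac{ac}2+\frac c8 .$$
On the other hand, $I\cap J$ has length $a+c$, so
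$$\int_{G\setminus V}|r(v)|\dd m=\int_{I\cap J}\big|v-\tfrac12\big|\dd v\ge\frac{(a+c)^2}4 .$$
It follows that $\Phi(S)=-\Phi(G)\le\frac c8-\frac{c^2}4\le\frac1{64}$. If $m(Z)=0$, then $c=0$ and $\Phi(S)\le0$.

\medskip
\emph{Step 4: the case $I\not\subseteq J$.} Now $J\setminus I$ is empty or is an interval containing an endpoint of $J$. Hence
\begin{equation}\label{eq:end}
\int_{J\setminus I}\big(|v-\tfrac12|-\tfrac18\big)\dd v\le\frac1{128}.
\end{equation}
If an edge within $H\cup Z$ meets $S$, its whole unit goes to $S$. Sharing all edges within $H\cup Z$ equally can therefore only decrease the total share of $S$.

Let $n_H,n_K,n_Z$ be the masses of the horizontal neighbours of a point in $H$, $K$ and $Z$, respectively. On $H\cup K$ we have $n_H+n_K=\frac14$. After the change just described, a point of $Z$ receives $\frac18$. Points of $H$ and of $K$ receive, respectively,
$$\tfrac12(n_H+n_Z)=\tfrac18-\tfrac12(n_K-n_Z),\qquad n_H+\tfrac12(n_K+n_Z)=\tfrac14-\tfrac12(n_K-n_Z).$$
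Together with \eqref{eq:end} this gives
\begin{equation}\label{eq:Phi}
\Phi(S)\le\frac1{128}+\frac12\int_{H\cup K}(n_K-n_Z)^+\dd m .
\end{equation}

Let $\kappa_1,\kappa_2\le\frac14$ be the masses of $K\cap\{u<\frac14\}$ and $K\cap\{u>\frac34\}$, and let $\kappa=\kappa_1+\kappa_2=m(Z)$. For $u<\frac14$ the non-neighbours of $u$ in $J$ have length $2u$. So $n_K=\kappa_2$ and $n_Z\ge(\kappa-2u)^+$. The part $\{u<\frac14\}$ of the integral in \eqref{eq:Phi} is therefore at most
$$\int_0^{1/4}\min\{\kappa_2,(2u-\kappa_1)^+\}\dd u=\tfrac14\kappa_2(1-\kappa_2-2\kappa_1).$$
Add the symmetric bound for $\{u>\frac34\}$. Since $(\frac14-\kappa_1)(\frac14-\kappa_2)\ge0$, we have $\kappa_1\kappa_2\ge\frac\kappa4-\frac1{16}$, and so
$$\int_{H\cup K}(n_K-n_Z)^+\dd m\le\frac{\kappa-\kappa^2-2\kappa_1\kappa_2}4\le\frac14\Big(\frac\kappa2-\kappa^2+\frac18\Big)\le\frac3{64}.$$
Thus $\Phi(S)\le\frac1{128}+\frac3{128}=\frac1{32}$. Each integral in \eqref{eq:lin} is then at most $\frac1{64}$, and $\mathcal E(\nu)\le\frac7{32}$.\hfill$\Box$

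\end{document}
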